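\documentclass[oneside,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{iThm}{Theorem}
\renewcommand{\theiThm}{\Alph{iThm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{eg}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{RMK}[Thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
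\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rt}[1]{\sqrt[\infty]{#1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\aQCoh}{aQCoh}
\DeclareMathOperator{\aPar}{aPar}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ms}{ss}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\SQ}{SQ}

\title[Mirror symmetry over the Novikov ring]{Almost mathematics, Weinstein handles,\\ and mirror symmetry over the Novikov ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
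\begin{abstract}
We prove homological mirror symmetry over the Novikov ring, with the A-model described by microlocal sheaves, for all log Calabi--Yau surfaces with maximal boundary and for pairs of cluster type in every dimension. The result is an equivalence between the whole Tamarkin category of the mirror and the category of complete almost quasi-coherent sheaves on an infinite root stack. The symplectic form need not be exact, and the B-model may degenerate.

As an application, we obtain for surfaces the sheaf-theoretic form of a conjecture of Kuwagaki and Zhang, who treated toric varieties.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Homological mirror symmetry is usually stated after the Novikov parameter $T$ has been inverted or set to $1$. This step makes Hamiltonian isotopic Lagrangians isomorphic and displaceable Lagrangians zero. Over the Novikov ring $\Lambda_0$, the Fukaya category retains all of them, together with their barcodes \cite{Fuk}. Its mirror must therefore be much larger than the derived category of a variety.

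For the cotangent bundle of a torus such a mirror is known. Vaintrob \cite{Vai} proposed, and Kuwagaki and Zhang \cite{KZ} proved, that sheaves on a real torus are the same as almost quasi-coherent sheaves on the infinite root stack of a complete toric variety. This is a form of their APT (Almost--Persistence--Tamarkin) correspondence. They deduced a mirror embedding over $\Lambda_0$ for a sheaf model of the toric Fukaya--Seidel category.

They also conjectured \cite[\S8]{KZ} that the same holds for every log Calabi--Yau pair $(X,D)$. Namely, the Hamiltonian images of the Lefschetz thimbles of the mirror should embed into complete almost quasi-coherent sheaves on $\rt{X}\times\Spec\Lambda_0$, as objects that descend to $X$ once $T$ is inverted. The toric proof rests on convolution in a vector space, which is not available for other pairs.

\textbf{The goal of this paper is to prove mirror symmetry over $\Lambda_0$ beyond the toric case, as an equivalence of categories.}

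\subsection{The main theorem: statement}
Let $N$ and $M$ be dual lattices of rank $n\geq2$, and put $\bT=M_\bR/M$. Both sides are built from finitely many triples $(v_j,m_j,z_j)$. Here $v_j\in N$ and $m_j\in M$ are primitive and orthogonal, and $z_j$ is a non-zero element of the Novikov field.

\smallskip\noindent\textbf{Algebraic geometry:}
Start with a proper toric scheme over $\Lambda_0$, possibly a degenerating one. Blow up the subtorus $\chi^{m_j}=z_j$ in the boundary divisor of $v_j$, for each $j$. We call the result $X$ a \emph{pair of cluster type}; Definition~\ref{def:cluster} lists the transversality assumptions. Let $\cB(X)$ be the category of $T$-adically complete almost quasi-coherent sheaves on the infinite root stack $\rt X$. When $X$ is defined over the ground field, this is the category that appears in the conjecture.

\smallskip\noindent\textbf{Symplectic geometry:}
Attach a handle to $T^*\bT$ along a translate of the hypersurface $v_j^\perp\subset\bT$, so as to fill in the circles of direction $m_j$. The resulting symplectic manifold $X^\vee$ is a union of complete cotangent bundles, namely $T^*\bT$ and one copy of $T^*(\bR^2\times\bT_j')$ for each $j$, where $\bT'_j$ is an $(n-2)$-torus. The transition maps are partial Fourier transforms. We glue the Novikov-linear Tamarkin categories of these charts to obtain a category $\cT(X^\vee)$. The valuations of the $z_j$ enter the symplectic form, and their unit parts enter as a $B$-field. No constructibility or support condition is imposed on objects.

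\begin{iThm}\label{thm:A}
For every pair of cluster type $X$, there is a $\Lambda_0$-linear equivalence
\[\cT(X^\vee)\simeq\cB(X).\]
\end{iThm}

We compare both sides with a third category. Let $\cA$ be the category of complete almost $\Lambda_0$-modules. Each handle determines a functor $\mu_j\colon\Sh(\bT;\cA)\to\Sh(\bT_j';\cA)$, defined in \eqref{eq:mu}. It takes vanishing cycles along the attaching hypersurface and then cohomology along the circles.

\begin{iThm}\label{thm:B}
Both $\cT(X^\vee)$ and $\cB(X)$ are equivalent to the category of tuples
\[F\in\Sh(\bT;\cA),\qquad A_j\in\Sh(\bT'_j;\cA),\qquad \mu_j(F)\to A_j .\]
If $X$ is defined over the ground field $\bfk$, then $\aQCoh(\rt X)$ has the same description with coefficients in $\Mod(\bfk)$.
\end{iThm}

Two computations lead to Theorem~\ref{thm:B}.
\begin{enumerate}
\item[(a)] A handle is glued to $T^*\bT$ through the behaviour of the Fourier transform at infinity. A stationary phase formula (Proposition~\ref{prop:phase}) expresses this behaviour by $\mu_j$, for arbitrary sheaves. The formula has two error terms. One vanishes because we work with almost modules, and the other because they are complete.
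\item[(b)] A blow-up in the boundary does not induce a morphism of root stacks. It does induce a localization of parabolic sheaves, after the choice of one weight $\theta$. We compute its kernel and its gluing functor (Theorem~\ref{thm:blowup}). The latter is again $\mu_j$, and $\theta$ is the position of the handle.
\end{enumerate}

\subsection{Sample results and applications}
\subsubsection{Log Calabi--Yau surfaces}
Let $\bfk$ be algebraically closed of characteristic zero. Every log Calabi--Yau surface with maximal boundary acquires a toric model after some nodes of its boundary are blown up \cite{GHK1}. These blow-ups do not change $\cB$. So Theorem~\ref{thm:A} applies to all such surfaces, with arbitrary moduli (Proposition~\ref{prop:surfaces}).

In Section~\ref{sec:HMS} we lift the compactly supported Hamiltonian diffeomorphisms of $X^\vee$ to $\cT(X^\vee)$, and we write down sheaf quantizations of the thimbles. Let $\SQ(W)\subset\cT(X^\vee)$ be the full subcategory of Hamiltonian images of thimbles. Let $\iota\colon\Perf(X)\to\cB(X)$ be the pullback.

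\begin{iThm}\label{thm:C}
Let $X$ be a log Calabi--Yau surface over $\bfk$ with a toric model. The equivalence of Theorem~\ref{thm:A} gives a $\Lambda_0$-linear embedding $\SQ(W)\hookrightarrow\cB(X)$ with the following properties.
\begin{enumerate}
\item The thimbles go to the images under $\iota$ of a set of generators of $\Perf(X)$.
\item Every object of $\SQ(W)$ is connected to an object of $\iota(\Perf(X))$ by a finite zigzag of morphisms whose cones are killed by a power of $T$.
\item The image of $\SQ(W)$ generates $\cB(X)$ under colimits and shifts.
\end{enumerate}
\end{iThm}

By (2), every object of $\SQ(W)$ descends to $X$ once $T$ is inverted. This is the conjecture of \cite{KZ} for the sheaf model. By (3), the ambient category in that conjecture cannot be replaced by a smaller localizing subcategory.

\subsubsection{Degenerations}
One expects the Fukaya category over $\Lambda_0$ to be mirror to a degenerating family \cite{Fuk}, whereas the families in \cite{KZ} are constant. Theorem~\ref{thm:A} covers both situations. Up to blow-ups of nodes, every log Calabi--Yau surface with maximal boundary over the Novikov field is the generic fibre of a pair of cluster type. In general the special fibre of this model is reducible, and $X^\vee$ is not exact.

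\subsection{Related works and discussion}
For coherent sheaves on $X$ itself, mirror symmetry over a field is due to Hacking and Keating \cite{HK} for surfaces. Gammage and Le \cite{GL} treated truncated cluster varieties, using the handle attachments of Shende, Treumann and Williams \cite{STW}. The matching of blow-ups with handles comes from these works. Recent results for related varieties include \cite{FSZ,Hla,Pas}. What we add is the extension to the Novikov ring and to arbitrary microsupports.

Gluing sheaf categories by the Fourier transform goes back to \cite{BK}. The locality theorem of Groman and Varolgunes \cite{GrV} is the Floer-theoretic reason to expect that complete charts glue without corrections. Stationary phase formulas for constructible enhanced sheaves are in \cite{DK}. Our blow-up formula builds on Orlov's theorem \cite{Orl}, and Kawamata \cite{Kaw} has related decompositions for root stacks of finite order.

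Two things are not proved here. First, as in \cite{KZ}, the A-model is a category of sheaves. We do not compare it with a Fukaya category defined by holomorphic curves, nor with the microlocal category of \cite{IK}. See \cite{GVZ,KPS} for comparisons with Floer theory in other settings. Second, in dimension at least three there are log Calabi--Yau pairs which are not of cluster type, and we say nothing about them.

\subsection*{Structure of the paper}
Sections~\ref{sec:sheaves} and~\ref{sec:almost} contain preliminaries and the definition of the B-model. Section~\ref{sec:A} treats the A-model. Section~\ref{sec:blowup}, which is independent of it, proves the blow-up formula. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:global}, and Theorem~\ref{thm:C} in Section~\ref{sec:HMS}.

\subsection*{Convention}
We fix a field $\bfk$. The ring $\Lambda_0$ consists of the series $\sum a_iT^{c_i}$ with $a_i\in\bfk$ and $0\leq c_i\to\infty$. Its maximal ideal is $\fm$, its fraction field is $\Lambda$, and its valuation is $\val$. Categories are stable $\infty$-categories and functors are derived. We write $G/w$ for the cofibre of multiplication by $w$. We write $\Gamma_c(J;-)$ also for proper pushforward along a factor $J$ of a product.

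\section{Sheaves and gluing}\label{sec:sheaves}

\subsection{The coefficient category}
Let $\cA$ be the quotient of $\Mod(\Lambda_0)$ by the localizing subcategory generated by $\Lambda_0/\fm$ and $\Lambda$. This is the category of complete almost modules. By \cite[\S4]{KZ} it is monoidally equivalent to the $\bR$-equivariant Tamarkin category of a point. Every object $A$ of a presentable $\cA$-linear category satisfies $\fm\otimes A\simeq A$ and $\Lambda\otimes A=0$.

\begin{Lemma}\label{lem:tower}
A tower $(A_i)$ in a presentable $\cA$-linear category has zero limit in each of the following cases.
\begin{enumerate}
\item For every $c>0$, the element $T^c$ kills $A_i$ for all large $i$.
\item For some $c>0$, all transition maps are divisible by $T^c$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $A$ be the limit. In case (1), the Milnor sequence shows that $T^{2c}\mathrm{id}_A=0$ for all $c>0$. The object $A\simeq\fm\otimes A$ is a sequential colimit of copies of $A$ along positive powers of $T$, so it is zero. In case (2), the transition maps of $(A_i/T^c)$ vanish. Hence $A/T^c=0$, and $A\simeq\Lambda\otimes A=0$.
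\end{proof}

\subsection{The Tamarkin category}
For a manifold $Q$, put $\cT(T^*Q)=\Sh(Q;\cA)$. This is the category of sheaves on $Q\times\bR_t$ that are equivariant under the discrete group of translations in $t$, modulo those microsupported in $\tau\leq0$; see \cite{Tam,IK,KZ}. The microsupport $\ms(F)\subset T^*Q$ is the closure of the set of $(x,\xi/\tau)$, where $(x,t,\xi,\tau)$ lies in the microsupport of \cite{KS} and $\tau>0$. Only the zero object has empty microsupport.

For a function $f$, let $e^f$ be the object induced by the constant sheaf on $\{t\geq f\}$. Tensoring with $e^f$ translates microsupports by $-df$. If $f\leq f'$, there is a canonical map $e^f\to e^{f'}$. For a constant $c$ we have $e^{f+c}\simeq e^f$, and for $c\geq0$ the canonical map becomes $T^c$. In particular $e^f$ is defined when $f$ is only given up to constants, like a linear function on a torus.

\begin{Thm}[{\cite{Tam,DA}}]\label{thm:fourier}
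The Fourier transform $\widehat F=\Gamma_c(\bR_y;F\otimes e^{sy})$ is an equivalence from $\Sh(Q\times\bR_y;\cA)$ to $\Sh(Q\times\bR_s;\cA)$. It acts on microsupports by the identity of $T^*Q$ times the map $(y,\eta)\mapsto(s,\varsigma)=(\eta,-y)$.
\end{Thm}

\subsection{Gluing functors}
For an exact $\Lambda_0$-linear functor $g\colon\cU\to\cK$, let $\cU[g]$ be the category of triples $(F,A,g(F)\to A)$ with $F\in\cU$ and $A\in\cK$. We do not assume that $g$ preserves colimits. Composing $g$ with a shift, or with any linear equivalence, does not change $\cU[g]$. For several functors, $\cU[g_1,\dots,g_r]$ is formed with their product.

\begin{Lemma}\label{lem:glue}
Let $\Psi\colon\cC\to\cU$ be a colimit-preserving $\Lambda_0$-linear functor of presentable categories, with a fully faithful left adjoint $\Psi_!$. Let $\kappa$ be the inclusion of its kernel and $\kappa^R$ the right adjoint of $\kappa$. Then $\cC\simeq\cU[\kappa^R\Psi_!]$ as $\Lambda_0$-linear categories over $\cU$.
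\end{Lemma}
\begin{proof}
The equivalence sends $C$ to $(\Psi C,\ \kappa^RC,\ \kappa^R\Psi_!\Psi C\to\kappa^RC)$. This is the description of recollements in \cite[\S A.8]{HA}, applied to the opposite categories. Adjoints of linear functors are linear because $\Perf(\Lambda_0)$ is rigid.
\end{proof}

We call $\kappa^R\Psi_!$ the \emph{gluing functor} of $\Psi$. For example, let $\Psi$ be the restriction from $\Sh(\bR^2;\cK)$ to $\Sh(\bR^2\setminus0;\cK)$. Then $\kappa^R$ is the costalk at the origin, so the gluing functor is
\begin{equation}\label{eq:costalk}
S\longmapsto\lim_{\delta\to0}\Gamma_c(\{0<|q|<\delta\};S).
\end{equation}

\section{Almost quasi-coherent sheaves}\label{sec:almost}

\subsection{Toric schemes over the Novikov ring}
Let $\Pi$ be a finite polyhedral decomposition of $N_\bR$ with rational slopes. We assume that the closed cones over the sets $P\times\{1\}$, for $P\in\Pi$, together with their faces form a fan in $N_\bR\times\bR_{\geq0}$. For $P\in\Pi$, let $R_P\subset\Lambda[M_\bQ]$ be the $\Lambda_0$-span of the monomials $T^c\chi^m$ such that $c+\pair{m}{-}\geq0$ on $P$. Let $I_P$ be the span of those for which $(m,c)$ is an interior point of this cone of exponents. It is a flat idempotent ideal.

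The ring $R_P$ is graded by $M_\bQ/M$. The spectra of the degree zero parts glue to a proper toric $\Lambda_0$-scheme $X_\Pi$. Quasi-coherent sheaves on its infinite root stack $\rt{X_\Pi}$ are compatible families of graded $R_P$-modules, and the $I_P$ form an ideal $I$. If $\Pi$ is a complete fan $\Sigma$, then $X_\Pi=X_\Sigma\times\Spec\Lambda_0$.

\begin{Def}\label{def:B}
The category $\cB(X_\Pi)$ is the quotient of $\QCoh(\rt{X_\Pi})$ by the localizing subcategory generated by the objects $\cF$ with $I\otimes\cF=0$ and those on which $T$ is invertible.
\end{Def}

Equivalently, it is the full subcategory where $I\otimes\cF\simeq\cF$ and $\cF[T^{-1}]=0$. The definition makes sense on open subsets. The resulting categories satisfy Zariski descent, and they depend only on the intersection of the open set with the special fibre.

\begin{Thm}[Toric APT correspondence \cite{Vai,KZ}]\label{thm:toric}
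There is a $\Lambda_0$-linear equivalence $\Sh(\bT;\cA)\simeq\cB(X_\Pi)$. Suppose that $P=u+\sigma$ is a cell, with $\sigma$ a cone, and use the coordinates $\chi_u^m=T^{-\pair mu}\chi^m$ on its chart. Then the $R_P$-module of $F$ has, in degree $b\in M_\bQ$, the component
\begin{equation}\label{eq:dictionary}
\Gamma_c\bigl(\Int\sigma^\vee-b;\ F\otimes e^{\pair xu}\bigr).
\end{equation}
Here the sheaf is pulled back to $M_\bR$, and the $\chi^m_u$ act through deck transformations and inclusions of open sets.
\end{Thm}

This is the result of \cite[\S\S6--7]{KZ} for the fan of cones over $\Pi$ and the dense subgroup $M_\bQ\times\bR$. As is done there for product fans, one passes to $M\times\bR$-equivariant objects and discards those on which $T$ is invertible. Restriction to the chart of a cone $\gamma$ is convolution with the idempotent $1_{-\Int\gamma^\vee}[n+1]$. Taking stalks of this convolution, after the shear that moves $u$ to the origin, gives \eqref{eq:dictionary}. For a complete fan $\Sigma$, the same formula gives $\Sh(\bT;\bfk)\simeq\aQCoh(\rt{X_\Sigma})$.

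\subsection{Parabolic sheaves}\label{sub:par}
Let $V$ be smooth, with a simple normal crossing divisor $\sum D_i$. Definition~\ref{def:B} applies to its infinite root stack, with $I$ the product of $\fm$ and of the ideals generated by the roots of the equations of the $D_i$. Quasi-coherent sheaves on this stack are parabolic sheaves \cite{BV,TV}. These are increasing systems of quasi-coherent sheaves with one rational weight for each $D_i$, in which raising the $i$th weight by one is the twist by $\cO(D_i)$. A system is almost zero if its transition maps vanish whenever all weights strictly increase.

We will single out one divisor $D$ and absorb the others into the coefficients. Let $V$ be a smooth $\bfk$-variety over $Y$, and let $\cK$ be a presentable $\QCoh(Y)$-linear category. Put $\QCoh(V;\cK)=\QCoh(V)\otimes_{\QCoh(Y)}\cK$. Consider the systems $\cF=(\cF_a)_{a\in\bQ}$ in this category with $\cF_{a+1}=\cF_a(D)$, and put
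\[\cF_{a-}=\operatorname*{colim}_{a'<a}\cF_{a'},\qquad \cF_{a+}=\lim_{a'>a}\cF_{a'}.\]
Let $\aPar(V,D;\cK)$ be the quotient by the almost zero systems. The quotient functor has the fully faithful left adjoint $\cF\mapsto(\cF_{a-})$ and the fully faithful right adjoint $\cF\mapsto(\cF_{a+})$; these are the tensor product with the ideal and the Hom from it \cite[\S3]{KZ}. So the quotient functor preserves limits and colimits. The free systems $\Fr_b(G)_a=G(\fl{a-b}D)$ generate the quotient, and there
\begin{equation}\label{eq:free}
\Hom(\Fr_b(G),\cF)=\Hom(G,\cF_{b+}).
\end{equation}

\subsection{Pairs of cluster type}\label{sub:cluster}
A \emph{wall} of $\Pi$ consists of a vertex $u$, primitive vectors $v\in N$ and $m\in v^\perp\cap M$, and a smooth fan $\Delta$ in the hyperplane $m^\perp$, such that
\begin{itemize}
\item $u+\sigma\in\Pi$ for all $\sigma\in\Delta$;
\item $v$ spans a ray of every maximal cone of $\Delta$, and the induced fan in $m^\perp/\bR v$ is complete.
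\end{itemize}
Let $Y$ be the smooth complete toric variety of the induced fan. For each wall we fix a splitting
\begin{equation}\label{eq:split}
M=\bZ m\oplus M'\oplus\bZ e,\qquad v^\perp\cap M=\bZ m\oplus M',\qquad \pair ev=1 .
\end{equation}
The cells $u+\sigma$ define an open subscheme $V\subset X_\Pi$. It is the base change to $\Lambda_0$ of the product of $\mathbb G_m$, with coordinate $\chi^m_u$, and the total space of a line bundle on $Y$. The boundary of $V$ consists of the zero section $D_v$ and the preimage of the boundary of $Y$.

A \emph{centre} on this wall is a subscheme $H=D_v\cap\{\chi^m_u=\lambda\}$ with $\lambda\in\Lambda_0^\times$. Its equation is $\chi^m=z$, where $z=\lambda T^{\pair mu}$. It is proper over $\Lambda_0$, hence closed in $X_\Pi$.

\begin{Def}\label{def:cluster}
Let $H_1,\dots,H_r$ be centres, with repetitions allowed. Assume that the special fibre of the chart $V$ of each wall involved meets no centre of another wall. Put $X_0=X_\Pi$, and let $\pi_j\colon X_j\to X_{j-1}$ be the blow-up of the copy of $H_j$ in the strict transform of $D_{v_j}$. We call $X=X_r$, with the strict transform of the toric boundary, a \emph{pair of cluster type}.
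\end{Def}

The stack $\rt X$ is glued from $\rt{X_\Pi}$ away from the centres and from the root stacks of smooth pairs near them. This defines $\cB(X)$.

\begin{eg}
Suppose that $z_j\in\bfk^\times$, and that $v_i=v_j$ implies $m_i=m_j$. Choose a smooth complete fan containing the $v_j$, so fine that no cone contains two different $v_j$ and no $m_j$ changes sign on a cone. With $u=0$ we obtain a pair of cluster type over $\bfk$. This is the construction by which Gross, Hacking and Keel \cite{GHK2} describe cluster varieties up to codimension two.
\end{eg}

By a \emph{log Calabi--Yau surface with maximal boundary} we mean a smooth projective surface with an anticanonical cycle of smooth rational curves. A \emph{corner blow-up} is the blow-up of a node of this cycle. For a pair $X$ over $\bfk$ we write $\cB(X)$ for $\cB(X\times\Spec\Lambda_0)=\aQCoh(\rt X)\otimes\cA$.

\begin{Prop}\label{prop:surfaces}
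Let $\bfk$ be algebraically closed of characteristic zero, and let $S$ be a log Calabi--Yau surface with maximal boundary over $\bfk$ or over $\Lambda$.
\begin{enumerate}
\item After corner blow-ups, $S$ is a pair of cluster type over $\bfk$ in the first case, and the generic fibre of a pair of cluster type in the second.
\item In the first case, corner blow-ups do not change $\aQCoh(\rt S)$ or $\cB(S)$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) The field $\Lambda$ is algebraically closed. By \cite[Proposition 1.3]{GHK1}, after corner blow-ups $S$ has a toric model. That is, it arises from a smooth toric surface $X_\Sigma$ by successively blowing up points $\chi^{m_j}=z_j$ in the interiors of boundary divisors $D_{v_j}$. Over $\bfk$ we take $\Pi=\Sigma$.

Over $\Lambda$, we first arrange that $\Sigma=-\Sigma$ by further corner blow-ups. Let $\Pi$ be cut out by the lines spanned by the rays of $\Sigma$ and the lines $\pair{m_j}{-}=\val z_j$. Its recession fan is $\Sigma$. The $j$th of the latter lines contains a unique edge of the form $u+\bR_{\geq0}v_j$. This edge is a wall, and the closure of the $j$th point is a centre on it. Centres of different walls specialize into different toric strata, as required.

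(2) The quadrant and its subdivision have the same support. By the APT correspondence \cite[\S7]{KZ}, pullback along the blow-up of the origin of $\mathbb A^2$ is therefore an equivalence of almost quasi-coherent sheaves on infinite root stacks. Near a node, equations of the two branches give an affine \'etale map from $S$ to $\mathbb A^2$. The blow-up and both root stacks are pulled back along this map. So the local statement follows by passing to modules over the pushforward of the structure sheaf, and we conclude by Zariski descent.
\end{proof}

\section{The Tamarkin category of the mirror}\label{sec:A}

\subsection{The mirror manifold}
Let $X$ be a pair of cluster type. Choose rational numbers
\[1>y_1>y_2>\dots>y_r>0\]
and disjoint open intervals $J_j\subset(0,1)$ around them. The splitting \eqref{eq:split} for the wall of $H_j$ gives $\bT=S^1\times\bT_j'\times\bR/\bZ$, with last coordinate $y=\pair x{v_j}$. Identify $J_j$ with $\bR$ by a diffeomorphism that has derivative at least $1$ and equals $y-y_j$ near $y_j$.

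Write $T^*\bT=\bT\times N_\bR$, and consider the open set
\[\Omega_j=\{(x,\xi): y\in J_j,\ \pair{e_j}{\xi-u_j}>0\}.\]
Translate $\xi$ by $-u_j$, and apply the map of Theorem~\ref{thm:fourier} in the variable of $J_j\cong\bR$. This identifies $\Omega_j$ with the cotangent bundle of $S^1\times\bT'_j\times\{s>0\}$. Using $S^1$ as angle and $|q|=1/s$ as radius, we get a symplectomorphism
\begin{equation}\label{eq:transition}
\Omega_j\cong T^*\bigl((\bR^2\setminus0)\times\bT'_j\bigr).
\end{equation}

\begin{Def}
The \emph{mirror} $X^\vee$ is the union of $O_0=T^*\bT$ and the charts $O_j=T^*(\bR^2\times\bT'_j)$, glued by \eqref{eq:transition}. The subset $\{q=0\}$ of $O_j$ is the $j$th \emph{cocore}.
\end{Def}

If a sequence in $\Omega_j$ converges to a point of the cocore, then $y$ tends to $y_j$, and $\xi$ goes to infinity at bounded distance from $\bR_{\geq0}v_j$. Such a sequence has no limit in $O_0$ or in another cocore. Hence $X^\vee$ is Hausdorff.

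\begin{RMK}
Suppose that all $u_j$ vanish. The fibrewise radial vector field of $T^*\bT$ extends to $O_j$ as $-q\partial_q+2\zeta\partial_\zeta$ plus the radial field of $T^*\bT_j'$, where $\zeta$ is dual to $q$. So $X^\vee$ is a complete Liouville manifold, and $O_j$ is a completed Weinstein handle. For $n=2$ this is the manifold of \cite{STW}, which is the mirror used in \cite{HK}.
\end{RMK}

\subsection{The category}
Let $\cL_j$ be the tensor product of $e^{\pair x{u_j}}$ with a rank one local system on the factor $S^1$ of monodromy $\lambda_j^{\pm1}$. We choose the sign so that
\begin{equation}\label{eq:twist}
\Gamma_c(S^1;F\otimes\cL_j)=\Gamma_c\bigl(\bR m_j;F\otimes e^{\pair x{u_j}}\bigr)\big/(\chi^{m_j}_{u_j}-\lambda_j).
\end{equation}
Define $\Phi_j\colon\Sh(\bT;\cA)\to\Sh((\bR^2\setminus0)\times\bT'_j;\cA)$ as follows. Tensor with $\cL_j$, restrict to the strip $y\in J_j$, take the Fourier transform in $J_j\cong\bR$, and restrict to $s>0$. By Theorem~\ref{thm:fourier}, $\ms(\Phi_jF)$ is the image of $\ms(F)\cap\Omega_j$ under \eqref{eq:transition}.

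\begin{Def}
The category $\cT(X^\vee)$ is the fibre product whose objects consist of $F\in\cT(O_0)$, of $S_j\in\cT(O_j)$, and of isomorphisms $\Phi_jF\simeq S_j|_{q\neq0}$. The microsupport of such an object is the closed subset $\ms(F)\cup\bigcup_j\ms(S_j)$ of $X^\vee$.
\end{Def}

\subsection{Stationary phase}

\begin{Prop}\label{prop:phase}
For $F\in\Sh(Q\times\bR_y;\cA)$ there is a natural isomorphism in $\Sh(Q;\cA)$
\[\lim_{R\to\infty}\Gamma_c\bigl((R,\infty);\widehat F\,\bigr)[1]\ \simeq\ \lim_{\varepsilon\to0}\Gamma_c\bigl((-\varepsilon,0];F\bigr).\]
\end{Prop}
\begin{proof}
Consider the projection of $\{s>R,\ t\geq sy\}$ to the $(y,t)$-plane. Its fibre is the whole ray $(R,\infty)$ if $y\leq0$ and $t\geq Ry$. Otherwise it is empty or a half-open interval, which has no compactly supported cohomology. So the proper pushforward of the constant sheaf is the constant sheaf on $\{y\leq0,\ t\geq Ry\}$, placed in degree one. By the projection formula,
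\[\Gamma_c\bigl((R,\infty);\widehat F\,\bigr)[1]\simeq\Gamma_c\bigl((-\infty,0];F\otimes e^{Ry}\bigr),\]
naturally in $R$. For $R,\varepsilon>0$ we have natural maps
\[\Gamma_c\bigl((-\infty,0];F\otimes e^{Ry}\bigr)\xleftarrow{\ \alpha\ }\Gamma_c\bigl((-\varepsilon,0];F\otimes e^{Ry}\bigr)\xrightarrow{\ \beta\ }\Gamma_c\bigl((-\varepsilon,0];F\bigr).\]
It suffices to show that both become isomorphisms in the limit over $R$ and $\varepsilon$.

The cofibre of $\alpha$ is $\Gamma_c((-\infty,-\varepsilon];F\otimes e^{Ry})$. For $y\leq-\varepsilon$ we have $(R+1)y+\varepsilon\leq Ry$. So the transition map from $R+1$ to $R$ is divisible by $T^\varepsilon$. By Lemma~\ref{lem:tower}(2), the limit over $R$ vanishes for each $\varepsilon$.

The cofibre of $\beta$ is obtained by pairing $F$ with the constant sheaf on the set $\{-\varepsilon<y\leq0,\ Ry\leq t<0\}$. It is therefore killed by $T^{R\varepsilon}$. By Lemma~\ref{lem:tower}(1), the limit over $\varepsilon$ vanishes for each $R$.
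\end{proof}

We now define the functors of Theorem~\ref{thm:B}:
\begin{equation}\label{eq:mu}
\mu_j(F)=\lim_{\varepsilon\to0}\Gamma_c\bigl(S^1\times(y_j-\varepsilon,y_j];\,F\otimes\cL_j\bigr)\in\Sh(\bT_j';\cA).
\end{equation}

\begin{Coro}\label{cor:Aside}
There is a $\Lambda_0$-linear equivalence $\cT(X^\vee)\simeq\Sh(\bT;\cA)[\mu_1,\dots,\mu_r]$.
\end{Coro}
\begin{proof}
Apply Lemma~\ref{lem:glue} to the restriction of $\cT(O_j)$ to $q\neq0$, and take the fibre product. By \eqref{eq:costalk}, the $j$th gluing functor sends $F$ to $\lim_R\Gamma_c(S^1\times(R,\infty);\Phi_jF)$. Pushforward along $S^1$ commutes with the Fourier transform. So this functor is $\mu_j[-1]$ by Proposition~\ref{prop:phase}.
\end{proof}

\section{A blow-up formula for infinite root stacks}\label{sec:blowup}

Let $Y$ be a smooth $\bfk$-variety and $\cK$ a presentable $\QCoh(Y)$-linear category. Let $V$ be the product of $\mathbb G_m$ with the total space of a line bundle on $Y$. Write $p\colon V\to Y$ for the projection and $D$ for the zero section. Let $w$ be the coordinate of $\mathbb G_m$ minus $1$.

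Let $\pi\colon\widetilde V\to V$ be the blow-up of $H=D\cap\{w=0\}$. We also write $p$ for $p\pi$. The exceptional divisor $E$ is a $\mathbb P^1$-bundle over $Y$. Let $\widetilde D$ and $C$ be the strict transforms of $D$ and $\{w=0\}$. Then
\[\pi^*D=\widetilde D+E,\qquad \operatorname{div}(w)=C+E,\qquad \widetilde D\cap C=\varnothing .\]
On the fibres of $E\to Y$, the divisor $E$ has degree $-1$ and $\widetilde D$ has degree $1$. The open set $V'=\widetilde V\setminus C$ contains $\widetilde D$ and is affine over $V$. Dividing the fibre coordinate by $w$ identifies $(V',\widetilde D)$ with $(V,D)$ over $\mathbb G_m\times Y$.

We use the following form of Orlov's theorem \cite{Orl}.
\begin{itemize}
\item The map $\cO\to\pi_*\cO(\epsilon E)$ is an isomorphism for $\epsilon=0,1$.
\item The functor $A\mapsto p^*A\otimes\cO_E(E)$ is fully faithful, with right adjoint $p_*(-\otimes\cO_E)[-1]$.
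\item An object killed by both $\pi_*$ and $p_*(-\otimes\cO_E)$ is zero.
\end{itemize}
All these functors are $\QCoh(Y)$-linear and preserve colimits. So the statements hold with coefficients in $\cK$.

Fix $\theta\in\bQ$. For a parabolic sheaf $\cF'$ on $(\widetilde V,\widetilde D)$, set
\[\Psi(\cF')_a=\pi_*\bigl(\cF'_a(\fl{a-\theta}E)\bigr).\]
Since $\pi^*D=\widetilde D+E$, this is a parabolic sheaf on $(V,D)$. The floor function is right continuous, so $\Psi$ commutes with $\cF'\mapsto(\cF'_{a+})$. Hence it descends to a functor
\[\Psi\colon\aPar(\widetilde V,\widetilde D;\cK)\to\aPar(V,D;\cK)\]
which preserves limits and colimits. Finally, define the \emph{jump} of $\cF\in\aPar(V,D;\cK)$ at $(H,\theta)$ to be
\begin{equation}\label{eq:jump}
\nu(\cF)=\cofib\bigl(p_*(\cF_{\theta-}/w)\to p_*(\cF_{\theta+}/w)\bigr)\in\cK .
\end{equation}

\begin{Thm}\label{thm:blowup}
The functor $\Psi$ has a fully faithful left adjoint. Its kernel is equivalent to $\cK$, and its gluing functor is $\nu[-1]$. Consequently
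\[\aPar(\widetilde V,\widetilde D;\cK)\simeq\aPar(V,D;\cK)[\nu].\]
\end{Thm}
\begin{proof}
\emph{The left adjoint.} By \eqref{eq:free},
\begin{equation}\label{eq:left}
\Psi_!\Fr_b(G)=\Fr_b\bigl(\pi^*G(-\fl{b-\theta}E)\bigr).
\end{equation}
In weight $a$, the unit $\Fr_b(G)\to\Psi\Psi_!\Fr_b(G)$ is the tensor product of $G(\fl{a-b}D)$ with $\cO\to\pi_*\cO(\epsilon E)$, where
\[\epsilon=\fl{a-\theta}-\fl{a-b}-\fl{b-\theta}\in\{0,1\}.\]
So the unit is an isomorphism on generators, and hence everywhere.

\emph{The kernel.} For $A\in\cK$ put $\kappa(A)=\Fr_\theta(p^*A\otimes\cO_E(E))$. By \eqref{eq:free} and Orlov's theorem, $\kappa$ is fully faithful, with right adjoint
\begin{equation}\label{eq:kappaR}
\kappa^R(\cF')=p_*(\cF'_{\theta+}\otimes\cO_E)[-1].
\end{equation}
The projection formula and $\pi_*\cO_E(E)=0$ give $\Psi\kappa=0$. To see that $\kappa(\cK)$ is the whole kernel, it is enough to show that $\Psi\cF'=0$ and $\kappa^R\cF'=0$ imply $\cF'=0$.

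Choose the representative with $\cF'_a=\cF'_{a+}$ for all $a$. Then $\Psi\cF'$ has the same property, so all its weights vanish. Thus $\pi_*\cF'_a=0$ for $\theta\leq a<\theta+1$. Together with \eqref{eq:kappaR} and Orlov's theorem, this gives $\cF'_\theta=0$. The transition maps are invertible away from $\widetilde D$, so every $\cF'_a$ vanishes there. Therefore $\cF'_a$ is pushed forward from $V'$. As $V'\to V$ is affine, $\pi_*\cF'_a=0$ forces $\cF'_a=0$. By periodicity $\cF'=0$.

\emph{The gluing functor.} The function $w$ trivializes $\cO(-C-E)$. So there are exact sequences
\begin{gather*}
0\to\cO_E\to\cO_{C+E}(-E)\to\cO_C(-E)\to0,\\
0\to\cO_C(-E)\to\cO_{C+E}\to\cO_E\to0 .
\end{gather*}
Let $\cF=\Psi\cF'$. Then
\[p_*(\cF_{\theta-}/w)=p_*\bigl(\cF'_{\theta-}\otimes\cO_{C+E}(-E)\bigr),\qquad p_*(\cF_{\theta+}/w)=p_*\bigl(\cF'_{\theta+}\otimes\cO_{C+E}\bigr).\]
The object $p_*(\cF'_a\otimes\cO_C(-E))$ does not depend on $a$, because $C$ misses $\widetilde D$. The map in \eqref{eq:jump} factors through this object. The two exact sequences therefore give a natural exact triangle
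\begin{equation}\label{eq:triangle}
p_*(\cF'_{\theta-}\otimes\cO_E)[1]\longrightarrow\nu(\Psi\cF')\longrightarrow p_*(\cF'_{\theta+}\otimes\cO_E)=\kappa^R(\cF')[1].
\end{equation}

The first term preserves colimits in $\cF'$. Let $\cF'$ be the object \eqref{eq:left}, and let $a$ be slightly smaller than $\theta$. Then $\cF'_a$ is the twist of $\pi^*G$ by a line bundle whose degree on the fibres of $E$ is $\fl{b-\theta}+\fl{a-b}=-1$. So the first term vanishes on these objects, and hence on the whole image of $\Psi_!$. We obtain $\kappa^R\Psi_!\simeq\nu[-1]$. The last assertion follows from Lemma~\ref{lem:glue}.
\end{proof}

Every functor and transformation in this proof is natural in $\cK$. So the equivalence is $\Lambda_0$-linear when $\cK$ is.

\section{Global APT for pairs of cluster type}\label{sec:global}

Let $X$ be a pair of cluster type, and put $\theta_j=-y_j$. Thus $-1<\theta_1<\dots<\theta_r<0$.

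Let $V$ be the chart of the wall of $H_j$. Its boundary divisors other than $D_v$ come from $Y$. So $\cB(V)$ is the category $\aPar(V,D_v;\cK)$ of Section~\ref{sec:blowup}, with $\cK=\cB(Y)$ and $w=\lambda_j^{-1}\chi_u^m-1$. Restricting to $V$ and taking the jump at $(H_j,\theta_j)$ defines a functor $\nu_j\colon\cB(X_\Pi)\to\cB(Y)$.

\subsection{Iterating the blow-up formula}

\begin{Prop}\label{prop:Bside}
There is a $\Lambda_0$-linear equivalence $\cB(X)\simeq\cB(X_\Pi)[\nu_1,\dots,\nu_r]$.
\end{Prop}
\begin{proof}
After each blow-up we replace the chart $V$ of its wall by $V'$. This chart has the same form, and it contains the later centres of that wall. The charts of the other walls keep their special fibres. So, for $l>j$, the jump at $(H_l,\theta_l)$ defines a functor $\nu^j_l$ on $\cB(X_j)$, with $\nu_l^0=\nu_l$.

The functor $\Psi$ for the centre $H_j$ and the weight $\theta_j$ is the identity away from $H_j$. By Zariski descent it extends to $\Psi_j\colon\cB(X_j)\to\cB(X_{j-1})$, and
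\[\cB(X_j)\simeq\cB(X_{j-1})\times_{\cB(V)}\cB(\widetilde V)\simeq\cB(X_{j-1})[\nu_j^{j-1}]\]
by Theorem~\ref{thm:blowup}.

It remains to check that $\nu_l^j\simeq\nu_l^{j-1}\Psi_j$ for $l>j$. This is clear if the two walls differ. Suppose they agree. Then $0<\theta_l-\theta_j<1$, so $\Psi_j(\cF')_a=\pi_*\cF'_a$ for $a$ near $\theta_l$. For two such weights $a<a'$, the cofibre of $\cF'_a\to\cF'_{a'}$ vanishes away from $\widetilde D$. Its pushforwards to $\mathbb G_m\times Y$ from $\widetilde V$ and from $V'$ therefore agree. Both jumps are computed from these pushforwards in the same way.

Thus each gluing functor factors through $\cB(X_0)$, and the successive gluings combine into one.
\end{proof}

\subsection{Jumps and vanishing cycles}

\begin{Prop}\label{prop:match}
Under the toric equivalences $\cB(X_\Pi)\simeq\Sh(\bT;\cA)$ and $\cB(Y)\simeq\Sh(\bT'_j;\cA)$, the functor $\nu_j$ is isomorphic to $\mu_j$ followed by an autoequivalence of $\cB(Y)$.
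\end{Prop}
\begin{proof}
We drop the index $j$, except in $y_j$. Let $\overline F=\Gamma_c(S^1;F\otimes\cL)$, pulled back to $M'_\bR\times\bR$ with coordinates $(x',y)$. Each ray generator $\rho\neq v$ of $\Delta$ lies over a ray generator $\bar\rho$ of the fan of $Y$. It satisfies $\pair x\rho=\pair{x'}{\bar\rho}+c_\rho y$ for an integer $c_\rho$.

Let $h=(h_\rho)$ be continuous functions of $y$ that vanish at $y_j$. We define a parabolic sheaf $G^h_\varepsilon$ on $Y$. In weight $\beta=(\beta_\rho)$, its sections over the chart of a cone $\bar\sigma$ are
\[\Gamma_c\Bigl(\bigl\{y_j-\varepsilon<y\leq y_j,\ \ \pair{x'}{\bar\rho}+h_\rho(y)>-\beta_\rho\ \text{ for all }\bar\rho\in\bar\sigma\bigr\};\ \overline F\Bigr).\]
The module structures and the transition maps are induced by $M'$-translations and by inclusions of open sets. Passing to a face of $\bar\sigma$ drops some inequalities, which is the required localization.

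We use two choices of $h$. For $h=0$, formula \eqref{eq:dictionary} for $Y$ shows that $\lim_\varepsilon G^0_\varepsilon$ corresponds to $\mu(F)$. Now let $h_\rho(y)=c_\rho(y-y_j)$, and let $\cF$ be the parabolic sheaf of $F$ on $V$. By \eqref{eq:dictionary} and \eqref{eq:twist}, the sections of $p_*(\cF_a/w)$ in weight $\beta$ are the compactly supported cohomology of $\overline F$ on
\[\{y>-a,\ \ \pair{x'}{\bar\rho}+c_\rho y>-\beta_\rho\ \text{ for all }\bar\rho\in\bar\sigma\}.\]
So $\lim_\varepsilon G^h_\varepsilon$ is $\nu(\cF)$ with its weights shifted by the rational constants $-c_\rho y_j$. Such a shift is an autoequivalence.

It remains to show that the image of $\lim_\varepsilon G^h_\varepsilon$ in $\cB(Y)$ does not depend on $h$. Recall that the quotient functor preserves limits. By passing to the minimum of two choices, we may assume that $h\leq h'$. Inclusion of open sets gives a map $G^h_\varepsilon\to G^{h'}_\varepsilon$. Fix a rational $\delta>0$. For small $\varepsilon$ we have $h'\leq h+\delta$ on $(y_j-\varepsilon,y_j]$. This gives maps
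\[G^h_{\varepsilon,\beta}\to G^{h'}_{\varepsilon,\beta}\to G^h_{\varepsilon,\beta+\delta}\to G^{h'}_{\varepsilon,\beta+\delta},\]
natural in $\varepsilon$, in which any two consecutive maps compose to a transition map. The same holds in the limit over $\varepsilon$. Hence the transition maps of the cofibre of $\lim G^h_\varepsilon\to\lim G^{h'}_\varepsilon$ vanish when all weights increase by $2\delta$. Since $\delta$ is arbitrary, this cofibre is almost zero.
\end{proof}

For surfaces $Y$ is a point, and the last step is not needed.

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Corollary~\ref{cor:Aside}, Theorem~\ref{thm:toric}, and Propositions~\ref{prop:match} and~\ref{prop:Bside} give
\[\cT(X^\vee)\simeq\Sh(\bT;\cA)[\mu_1,\dots,\mu_r]\simeq\cB(X_\Pi)[\nu_1,\dots,\nu_r]\simeq\cB(X).\]
If $X$ is defined over $\bfk$, the proofs of the last two equivalences use no property of $\cA$. They apply with $\Mod(\bfk)$ in its place.
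\end{proof}

By construction, the restriction $\res_0\colon\cT(X^\vee)\to\cT(O_0)$ corresponds to $\Psi_1\cdots\Psi_r$. The costalk along the $j$th cocore corresponds to the functor $\kappa^R$ of the $j$th blow-up.

\section{Homological mirror symmetry over the Novikov ring for surfaces}\label{sec:HMS}

In this section $n=2$, so that $O_j=T^*\bR^2$ for $j\geq1$.

\subsection{Hamiltonian diffeomorphisms}
We begin with one chart. The following estimate is essentially Tamarkin's \cite{Tam}.

\begin{Lemma}\label{lem:GKS}
Let $h$ be a time-dependent Hamiltonian on $T^*Q$, supported in the interior of a compact set $Z$. Let $K$ be the autoequivalence of $\cT(T^*Q)$ that quantizes its time one map \cite{GKS}. There are natural maps $F\leftarrow K'F\to KF$ whose cones are microsupported in $Z$ and are killed by $T^c$, where $c=\max|h|$.
\end{Lemma}
\begin{proof}
In this proof $s\in[0,1]$ is the time. By \cite{GKS}, $F$ extends uniquely to a family $G$ on $Q\times[0,1]$ on whose microsupport the momentum of $s$ equals $-h$. Put $K'F=\Gamma([0,1];G)$, with its restrictions to $s=0$ and $s=1$. Their fibres are $\Gamma_c((0,1];G)$ and $\Gamma_c([0,1);G)$. We treat the second, the first being symmetric.

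The momentum of $s$ is non-negative on $G\otimes e^{c-cs}$. So $\Gamma_c([0,1);G\otimes e^{c-cs})=0$ by the microlocal Morse lemma \cite{KS}. Since $T^c$ factors as $e^0\to e^{c-cs}\to e^c$, it kills $\Gamma_c([0,1);G)$.

For the microsupport we use the lens criterion of \cite{GV}; see \cite[Lemma 2.2]{KZ}. It says that a sheaf $A$ has no microsupport in an open conic set $\Omega$ if $\Gamma_c(1_L\otimes A)=0$ for all $(-\Omega)$-lenses $L$. Take for $\Omega$ the cone over the complement of $Z$. Away from the zero section, $1_L$ is microsupported in $-\Omega$. So the transposed kernel of the isotopy sends $1_L$ to a family that is constant in $s$. A constant family has no compactly supported cohomology on $[0,1)$, and the claim follows by the Fubini theorem.
\end{proof}

Each restriction $\res_i\colon\cT(X^\vee)\to\cT(O_i)$ has fully faithful left and right adjoints $\res_{i!}$ and $\res_{i*}$. Indeed, it is a composite of base changes of equivalences and of restrictions to open sets.

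\begin{Lemma}\label{lem:clean}
If $S\in\cT(O_i)$ has compact microsupport, then $\res_{i!}S\simeq\res_{i*}S$, and this object has the same microsupport as $S$.
\end{Lemma}
\begin{proof}
If $i=0$, each $\Phi_jS$ vanishes near the origin, and we extend it by zero.

Let $i\geq1$. The restriction of $S$ to $q\neq0$ is supported in $s\geq s_0$ for some $s_0>0$. So its $!$- and $*$-extensions to $s\in\bR$ agree. The momentum of $s$ is $-|q|\pair q\zeta$, which is bounded on $\ms(S)$. So the inverse Fourier transform has compact support in the strip, and its two extensions to $\bT$ agree as well. Let $F\in\cT(O_0)$ be the result, twisted by $\cL_i^{-1}$. Its microsupport is $\ms(S)\cap O_0$, and on it $\xi$ stays at bounded distance from $\bR_{\geq0}v_i$.

Consider another handle $j$. If $v_j=\pm v_i$, then $\Phi_jF$ vanishes near the origin. Otherwise $\pair{m_j}{v_i}\neq0$. Then the angular momentum $\pair{m_j}{\xi-u_j}$ has absolute value at least $1$ on $\ms(\Phi_jF)$ near the origin. So $\Gamma_c(S^1;\Phi_jF)$ vanishes there. By \eqref{eq:costalk}, the $!$- and $*$-extensions of $\Phi_jF$ across the origin agree.

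Finally we check that this extension has no microsupport on the cocore. Pull back along the rotation action of $\bR$, and take the Fourier transform in the rotation angle. By Theorem~\ref{thm:fourier}, the bound on the angular momentum becomes a condition on stalks. So it persists under extension by zero. The angular momentum vanishes on the cocore, which proves the claim.
\end{proof}

\begin{Prop}\label{prop:Ham}
Let $\varphi$ be a compactly supported Hamiltonian diffeomorphism of $X^\vee$. There is an autoequivalence $K_\varphi$ of $\cT(X^\vee)$ such that $\ms(K_\varphi F)=\varphi(\ms(F))$ for all $F$. Moreover, $F$ and $K_\varphi F$ are connected by a finite zigzag whose cones are killed by a power of $T$.
\end{Prop}
\begin{proof}
By the fragmentation lemma \cite{Ban}, we may assume that $\varphi$ is generated by a Hamiltonian with compact support in one chart $O_i$. Write $\cT(X^\vee)=\cT(O_i)[g]$ as in Lemma~\ref{lem:glue}. We have $g(S)=0$ whenever $\res_{i!}S\simeq\res_{i*}S$. By Lemmas~\ref{lem:GKS} and~\ref{lem:clean}, $g$ therefore inverts both maps $S\leftarrow K'S\to KS$. Put
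\[K_\varphi\bigl(S,\,A,\,g(S)\to A\bigr)=\bigl(KS,\,A,\,g(KS)\simeq g(S)\to A\bigr).\]
This is an autoequivalence, and it moves microsupports by $\varphi$ inside $O_i$. The triple $(K'S,A)$ gives a zigzag whose cones are the images under $\res_{i!}$ of the cones in Lemma~\ref{lem:GKS}. They are killed by $T^c$. By Lemma~\ref{lem:clean} they are microsupported in $Z$, so the microsupport does not change outside $Z$.
\end{proof}

By a \emph{Hamiltonian image} of $F$ we mean any object $K_\varphi F$ obtained in this way, for any choice of fragmentation.

\subsection{Thimbles}
Now let $X$ be a surface over $\bfk$ with toric model $\pi\colon X\to X_\Sigma$. We take $\Pi=\Sigma$ and $u_j=0$. The mirror Lefschetz fibration $W$ has the thimbles of the toric mirror and one further thimble for each handle \cite{HK}. Their sheaf models are as follows.

\smallskip\noindent\emph{Toric thimbles.} For a line bundle $G$ on $X_\Sigma$, let $F_G$ be the sheaf on $\bT$ that corresponds to $\iota(G)$. It is the twisted polytope sheaf of \cite{FLTZ}. The associated thimble is $\res_{0!}F_G$.

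\smallskip\noindent\emph{Disc thimbles.} Let $F_j=\cL_j^{-1}\otimes1_{\{0\leq y<y_j\}}[1]$, where $y=\pair x{v_j}$. The Fourier transform of $1_{\{y<0\}}[1]$ is the constant sheaf on $s>0$. So $\Phi_jF_j$ is the constant sheaf on $\bR^2\setminus0$. Let $\Theta_j\in\cT(X^\vee)$ be given by $F_j$ on $O_0$, by the constant sheaf on $O_j$, and by extension by zero on the other handles. It quantizes the Lagrangian plane made of the core of the $j$th handle, the annulus $0\leq y\leq y_j$ in the zero section, and the half-cylinder $\{y=0\}\times\bR_{\geq0}v_j$.

\begin{Def}
The category $\SQ(W)$ is the full subcategory of $\cT(X^\vee)$ spanned by the Hamiltonian images of the objects $\res_{0!}F_G$ and $\Theta_j$.
\end{Def}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) The functor $\iota$ takes the free parabolic sheaf in weight $0$. Since $\fl{-\theta_j}=0$, formula \eqref{eq:left} gives $\Psi_{j!}\,\iota=\iota\,\pi_j^*$. Hence $\res_{0!}F_G$ corresponds to $\iota(\pi^*G)$.

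Let $E_j\subset X_j$ be the $j$th exceptional curve. We claim that $\Theta_j$ corresponds to $\iota$ of the pullback of $\cO_{E_j}(E_j)$ to $X$. Both objects are extended by zero across the handles $l>j$, so we may work on $X_j$. Put $\cF'=\iota(\cO_{E_j}(E_j))$.

The line bundle $\cF'_a(\fl{a-\theta_j}E_j)$ on $E_j$ has degree $-2$ for $a\in[\theta_j,0)+\bZ$, and degree $-1$ otherwise. So $\Psi_j\cF'$ is the skyscraper sheaf at $H_j$, placed in degree one, for these weights. It is zero for all other weights. In particular it vanishes near $\theta_l$ for $l<j$, so it has no component on the $l$th cocore. Also $\fl{a-\theta_l}=0$ for $a\in[\theta_j,0)$, so its image in $\cB(X_\Sigma)$ has the same description. By \eqref{eq:dictionary}, this image corresponds to $F_j$.

It remains to identify the gluing map at the $j$th cocore. By \eqref{eq:kappaR} it has the form
\[\mu_j(F_j)[-1]=\bfk[-1]\oplus\bfk[-2]\longrightarrow\kappa^R(\cF')=\bfk[-2],\]
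tensored with the unit of $\cA$. All towers in this computation are eventually constant, so the map is defined over $\bfk$. It is non-zero because $\cF'$ is indecomposable over $\bfk$. Up to a scalar it is therefore the gluing map of the constant sheaf on $\bR^2$. This proves the claim.

By Orlov's theorem, the line bundles $\pi^*G$ and the pullbacks of the $\cO_{E_j}(E_j)$ generate $\Perf(X)$.

(2) This follows from (1) and Proposition~\ref{prop:Ham}.

(3) Let $\cC\subset\cT(X^\vee)$ be the localizing subcategory generated by $\SQ(W)$. It is preserved by every $K_\varphi$. For $G$ ample, $F_G$ is constant and non-zero on some disc $U\subset\bT$. Let $f\geq0$ be a smooth function with compact support in $U$. Then $F_G\otimes e^f$ is the image of $F_G$ under the flow of a function on $\bT$, cut off far from the zero section. The cone of $F_G\to F_G\otimes e^f$ is a non-empty sum of shifts of $\cofib(e^0\to e^f)$. So $\cC$ contains $\res_{0!}\cofib(e^0\to e^f)$.

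Apply this to the multiples $kf$ and let $k\to\infty$. Since $\Lambda$ is zero in $\cA$, the colimit of the $e^{kf}$ is the constant sheaf on $\{f=0\}$. Hence $\cC$ contains $\res_{0!}1_{\{f>0\}}$. The translations of $\bT$ are Hamiltonian on $T^*\bT$, and they can be cut off away from the compact microsupport of $\cofib(e^0\to e^f)$. So the same holds for all translates of $f$.

The sets $\{f>0\}$ and their translates form a basis of $\bT$. Therefore $\cC$ contains the image of $\res_{0!}$. The cofibre of $\res_{0!}F_j\to\Theta_j$ is the skyscraper sheaf at the origin of the $j$th handle. These cofibres generate the kernel of $\res_0$. So $\cC=\cT(X^\vee)$.
\end{proof}

\end{document}
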